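\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ombar}{\ol\Omega}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of global existence and stabilization\\
in a chemotaxis model with indirect signal absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

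\begin{abstract}
\noindent
Fuest proved that the Neumann problem for
\begin{align*}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - vw, \\
    w_t = -\delta w + u
  \end{cases}
\end{align*}
in a smooth, bounded domain $\Omega \subset \R^n$ has a unique global classical
solution, which tends to a constant state, provided that $n \le 2$ or
$\|v_0\|_{L^\infty(\Omega)} \le \frac1{3n}$.\\[5pt]
We give a short proof of this result. The variation-of-constants formula, used on
a time interval of suitable length, bounds $u$ by $C(1+\sup w)^{n/2}$. For
$n \le 2$, global existence is then a consequence of Gr\"onwall's lemma. For
$n \ge 3$ the proof covers $\|v_0\|_{L^\infty(\Omega)} < \pi\sqrt{2/n}$. It also
shows that every global solution, in any dimension, converges exponentially.\\[5pt]
\textbf{AMS Classification (2020):} 35K55 (primary), 35A01, 35B40, 92C17 (secondary)
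\end{abstract}

\section{Introduction}

\paragraph{The model.}
A population of density $u$ which moves up the gradient of a nutrient $v$, and
depletes it, is commonly described by the Keller--Segel type system \cite{KS}
\begin{align} \label{prob:direct}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - uv.
  \end{cases}
\end{align}
Tao \cite{Tao} constructed global classical solutions of \eqref{prob:direct} for
small $\|v_0\|_{L^\infty(\Omega)}$, and the admissible range was enlarged in
\cite{BK} and \cite{ZT}. Large data in three dimensions were treated in a weak
framework in \cite{TW12}. A recent preprint of Shi, Wang and Yang \cite{SWY}
obtains global classical solutions for large data in all dimensions. These two
large-data results rest on an entropy inequality which requires the signal to be
absorbed by $u$ itself.

Fuest \cite{Fuest} studied a model in which the absorption is carried out by a
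non-diffusing substance $w$ that the population produces:
\begin{align} \label{prob:p} \tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) & \text{in } \Omega \times (0,T), \\
    v_t = \Delta v - vw                        & \text{in } \Omega \times (0,T), \\
    w_t = -\delta w + u                        & \text{in } \Omega \times (0,T), \\
    \partial_\nu u = \partial_\nu v = 0        & \text{on } \partial\Omega \times (0,T), \\
    (u,v,w)(\cdot,0) = (u_0,v_0,w_0)           & \text{in } \Omega.
  \end{cases}
\end{align}
Throughout, $\Omega \subset \R^n$, $n \in \N$, is a bounded domain with smooth
boundary, $\delta > 0$, $\beta \in (0,1)$, and
\begin{align} \label{eq:data}
  u_0 \in C^0(\ombar), \quad v_0 \in W^{1,\infty}(\Omega), \quad w_0 \in C^\beta(\ombar),
  \qquad u_0, v_0, w_0 \ge 0, \quad u_0 \not\equiv 0.
\end{align}
Theorems~1.1 and~1.2 of \cite{Fuest} assert global existence, uniqueness and
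convergence to a constant state if $n \le 2$ or
$\|v_0\|_{L^\infty(\Omega)} \le \frac1{3n}$. For later work on variants of
\eqref{prob:p} and on other smallness conditions, see \cite{FV, LLH}. The purpose
of this note is to give a simpler proof of both theorems. No result of
\cite{Fuest} is used.

\paragraph{Main ideas and results I: Global existence.}
For $n \le 2$, the proof in \cite{Fuest} starts from a functional that is sublinear
in $u$. It then raises the integrability of $u$, $w$ and $\nabla v$ by an induction
involving the Gagliardo--Nirenberg inequality. We replace all of this by one
estimate for supremum norms.

Suppose that $w \le W$ up to some time, where $W \ge 1$. Since $v$ is bounded, its
equation gives $|\nabla v| \le CW^{1/2}$. On time intervals of length
$\varepsilon/W$, such a drift is a small perturbation of the heat equation. Hence
\begin{align} \label{eq:idea}
  u \le C W^{\frac{n}{2p}} \qquad \text{if $u$ is bounded in $L^p(\Omega)$}
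\end{align}
(Lemma~\ref{lm:key}). As $w_t \le u$, this yields a \emph{linear} Gr\"onwall
inequality for $W$ whenever $p \ge \frac n2$. For $n \le 2$ we can take $p = 1$, so
that conservation of mass is sufficient. For $n \ge 3$ the required $L^p$ bound
comes from completing one square (Lemma~\ref{lm:lp}).

The gradient bound is a classical interpolation estimate, which plays a central
role for reaction--diffusion systems in \cite{Kanel} and
\cite[Lemma~1.1]{FMT}. That an intermediate ODE can rule out finite-time blow-up in
two dimensions is known from indirect signal production \cite{TW17}. Weighted
integrals $\intom u^p \varphi(v)$ go back to \cite{Win10, Tao} and are also used in
\cite{Fuest}. Trigonometric weights appear in \cite{BK, ZT, SWY}, and the number
$\pi\sqrt{2/n}$ below is the one found in \cite{ZT} for direct absorption.
Lemma~\ref{lm:lp} is a short form of that computation. The new step is the
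combination of \eqref{eq:idea} at the endpoint $p = \frac n2$ with the equation
for~$w$.

Since $\frac1{3n} < \pi\sqrt{2/n}$, our first result contains
\cite[Theorem~1.1]{Fuest}.

\begin{theorem} \label{th:global}
  Assume \eqref{eq:data}, and let $n \le 2$ or
  $\|v_0\|_{L^\infty(\Omega)} < \pi\sqrt{2/n}$. Then \eqref{prob:p} has exactly
  one classical solution satisfying
  \begin{align} \label{eq:class}
    \begin{aligned}
      u &\in C^0(\ombar \times [0,T)) \cap C^{2,1}(\ombar \times (0,T)), \\
      v &\in \bigcap_{n < \theta < \infty} C^0([0,T); W^{1,\theta}(\Omega))
             \cap C^{2,1}(\ombar \times (0,T)), \\
      w &\in C^0(\ombar \times [0,T)) \cap C^{0,1}(\ombar \times (0,T))
    \end{aligned}
  \end{align}
  with $T = \infty$.
\end{theorem}

\paragraph{Main ideas and results II: Large time behavior.}
In \cite{Fuest}, the decay of $v$ is obtained by compactness. For $n \le 2$ this
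calls for a second argument with the sublinear functional, in order to bound
$\nabla v$ in some $L^\theta(\Omega)$, $\theta > n$, uniformly in time. We need
neither such a bound nor compactness.

Testing the first equation by $\frac1u$, a device also used in \cite{Win15} and
\cite[Section~4]{Fuest}, shows that $\intom \sqrt w$ stays away from zero. By
Poincar\'e's inequality, this already forces $v$ to decay exponentially. As in
\cite{TW12, Fuest}, the estimate for small signals then applies from some time on,
and it makes the solution bounded. The outcome contains
\cite[Theorem~1.2]{Fuest}.

\begin{theorem} \label{th:conv}
  Assume \eqref{eq:data}, and let $(u,v,w)$ be a classical solution of
  \eqref{prob:p} satisfying \eqref{eq:class} with $T = \infty$, for instance the
  one from Theorem~\ref{th:global}. Then
  \begin{align} \label{eq:reg}
    u, v \in C^{2+\beta, 1+\frac\beta2}(\ombar \times [1,\infty))
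    \quad \text{and} \quad
    w, w_t \in C^{\beta, \frac\beta2}(\ombar \times [1,\infty)).
  \end{align}
  Moreover, with $\ol u_0 \defs \frac1{|\Omega|} \intom u_0$, for each
  $\alpha \in (0,\beta)$ there are $C, \lambda > 0$ such that
  \begin{align*}
    \|u(\cdot,t) - \ol u_0\|_{C^{2+\alpha}(\ombar)}
    + \|v(\cdot,t)\|_{C^{2+\alpha}(\ombar)}
    + \Big\|w(\cdot,t) - \frac{\ol u_0}{\delta}\Big\|_{C^\alpha(\ombar)}
    \le C \ure^{-\lambda t} \qquad \text{for all } t \ge 1.
  \end{align*}
\end{theorem}

\section{Preliminaries}

This section contains the standard local theory (compare \cite{HW}), with proofs
for completeness. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $u(t)$
for $u(\cdot,t)$. We assume \eqref{eq:data} and set $M \defs \|v_0\|_\infty$ and
$m \defs \intom u_0$. Apart from maximum principles and the Poincar\'e and
interpolation inequalities, we rely on two facts about linear equations.

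The first concerns the kernel $G(x,y,t)$ of the Neumann heat semigroup
$\ure^{t\Delta}$. It is nonnegative, symmetric in $(x,y)$ and has integral $1$ in
$y$, and for some $c = c(\Omega)$ it obeys
\begin{align*}
  G(x,y,t) + \sqrt t\, |\nabla_x G(x,y,t)|
  \le c\, t^{-\frac n2} \ure^{-\frac{|x-y|^2}{ct}}
  \qquad \text{for } x, y \in \ombar,\ t \in (0,1];
\end{align*}
see \cite{Mora}, or \cite[Lemma~2.2]{SWY} for this formulation. As usual,
$\ure^{t\Delta} \nabla \cdot F \defs -\intom \nabla_y G(\cdot,y,t) \cdot F(y) \dy$.
Integrating the kernel bound, we find $K \ge 1$ such that for $t \in (0,1]$ and
$p \in [1,\infty)$
\begin{align}
  \|\ure^{t\Delta} \varphi\|_\infty &\le K t^{-\frac n{2p}} \|\varphi\|_p,
  & \|\ure^{t\Delta} \varphi\|_\infty &\le \|\varphi\|_\infty, \label{eq:sg1} \\
  \|\nabla \ure^{t\Delta} \varphi\|_\infty &\le K t^{-\frac12} \|\varphi\|_\infty,
  & \|\ure^{t\Delta} \nabla \cdot F\|_\infty &\le K t^{-\frac12} \|F\|_\infty, \label{eq:sg2} \\
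  \|\nabla \ure^{t\Delta} \varphi\|_\infty &\le K \|\nabla \varphi\|_\infty,
  & \|\ure^{t\Delta} \varphi - \varphi\|_\infty &\le K t^{\frac\beta2} \|\varphi\|_{C^\beta(\ombar)}.
  \label{eq:sg3}
\end{align}
For \eqref{eq:sg3}, one writes $\varphi(y) - \varphi(x)$ in place of $\varphi(y)$
under the integral.

The second fact is the Schauder estimate. Given $T \in (0,\infty]$, let
$\mathcal H^\gamma_T$ consist of the functions whose norm in
$C^{\gamma,\frac\gamma2}(\ombar \times [\tau,T))$ is finite for each
$\tau \in (0,T)$.
\begin{itemize}
  \item[(S)] If $z \in L^2_{\mathrm{loc}}((0,T); W^{1,2}(\Omega))$ is a weak solution
    of $z_t = \Delta z + b \cdot \nabla z + f$, $\partial_\nu z = 0$, and if
    $z, b, f \in \mathcal H^\beta_T$, then $z$ is a classical solution and
    $z \in \mathcal H^{2+\beta}_T$.
\end{itemize}
This is \cite[Theorem~IV.5.3]{LSU} together with uniqueness of weak solutions. One
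applies it on time intervals of bounded length to $\zeta(t) z$, where the cut-off
$\zeta$ vanishes near the left endpoint.

We call $(u,v,w) \in C^0(\ombar \times [0,T))^3$ a \emph{mild solution} if it
attains the initial data, $\nabla v$ is bounded in $\Omega \times (0,T')$ for all
$T' < T$, and
\begin{align}
  u(t) &= \ure^{(t-t_0)\Delta} u(t_0)
          - \int_{t_0}^t \ure^{(t-s)\Delta} \nabla \cdot (u \nabla v)(s) \ds, \label{eq:u} \\
  v(t) &= \ure^{(t-t_0)\Delta} v(t_0)
          - \int_{t_0}^t \ure^{(t-s)\Delta} (vw)(s) \ds, \label{eq:v} \\
  w(t) &= \ure^{-\delta(t-t_0)} w(t_0)
          + \int_{t_0}^t \ure^{-\delta(t-s)} u(s) \ds \label{eq:w}
\end{align}
for $0 \le t_0 < t < T$. By the semigroup property it is enough to require this for
$t_0 = 0$.

\begin{lemma} \label{lm:reg}
  Let $(u,v,w)$ be a mild solution for which $u$, $v$, $\nabla v$ and $w$ are bounded
  in $\Omega \times (0,T)$, where $T \in (0,\infty]$. Then it is a classical solution,
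  $u, v \in \mathcal H^{2+\beta}_T$ and $w, w_t \in \mathcal H^\beta_T$.
\end{lemma}
\begin{proof}
  Interpolation between $C^0$ and $C^1$ in \eqref{eq:sg1} and \eqref{eq:sg2}, and the
  semigroup property, give
  \begin{align*}
    \|\ure^{t\Delta} \varphi\|_{C^\beta(\ombar)} \le C t^{-\frac\beta2} \|\varphi\|_\infty,
    \qquad
    \|\ure^{t\Delta} \nabla \cdot F\|_{C^\beta(\ombar)} \le C t^{-\frac{1+\beta}2} \|F\|_\infty
    \qquad \text{for } t \in (0,1].
  \end{align*}
  So \eqref{eq:u} and \eqref{eq:v} with $t_0 = (t-1)_+$ bound $u(t)$ and $v(t)$ in
  $C^\beta(\ombar)$ by $C(1 + t^{-\beta/2})$. This is integrable at $t = 0$, and hence
  $w(t)$ is bounded in $C^\beta(\ombar)$ by \eqref{eq:w}. For $t - t_0 \le 1$, the
  integrals in \eqref{eq:u} and \eqref{eq:v} are $O(\sqrt{t-t_0})$ uniformly, so
  \eqref{eq:sg3} yields $u, v \in \mathcal H^\beta_T$. Since $w_t = u - \delta w$ is
  bounded, also $w \in \mathcal H^\beta_T$, and then $w_t \in \mathcal H^\beta_T$.

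  Expansion in Neumann eigenfunctions shows that $u$ and $v$ are the weak solutions
  of their linear equations with the bounded data $u \nabla v$ and $vw$. We apply (S)
  first to $v$, with $b = 0$ and $f = -vw$, and then to $u$, with $b = -\nabla v$ and
  $f = -u \Delta v$.
\end{proof}

\begin{lemma} \label{lm:local}
  There are $\tmax \in (0,\infty]$ and a mild solution on $[0,\tmax)$ such that
  \begin{align} \label{eq:ext}
    \tmax = \infty \quad \text{or} \quad
    \sup_{t < \tmax} \big( \|u(t)\|_\infty + \|\nabla v(t)\|_\infty + \|w(t)\|_\infty \big) = \infty.
  \end{align}
  It is the only classical solution of \eqref{prob:p} satisfying \eqref{eq:class}
  with $T = \tmax$. Furthermore, $u > 0$ and $v, w \ge 0$ in
  $\ombar \times (0,\tmax)$, $\intom u(t) = m$ for all $t$, and
  $t \mapsto \|v(t)\|_\infty$ is nonincreasing.
\end{lemma}
\begin{proof}
  For $T \le 1$, equip
  $\{(u,v,w) \in C^0(\ombar \times [0,T])^3 : \nabla v \in L^\infty(\Omega \times (0,T))\}$
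  with the sum of the supremum norms of $u$, $v$, $\nabla v$ and $w$. Let $R$ be the
  corresponding norm of the initial data, and consider the right-hand sides of
  \eqref{eq:u}--\eqref{eq:w} with $t_0 = 0$. By \eqref{eq:sg1}--\eqref{eq:sg3}, the
  terms containing the data have norm at most $KR$. On the ball of radius $KR+1$, the
  integral terms have norm and Lipschitz constant at most $C(R)\sqrt T$. Banach's
  fixed point theorem thus gives a mild solution on an interval whose length depends
  only on $R$, and the same Lipschitz estimate gives uniqueness. Continuation
  produces a maximal mild solution, and \eqref{eq:ext} will follow once we know that
  $v$ is bounded.

  By Lemma~\ref{lm:reg}, applied for each $T < \tmax$, the solution is classical. As
  $t \searrow 0$, the function $\ure^{t\Delta} v_0$ tends to $v_0$ in
  $W^{1,2}(\Omega)$ and stays bounded in $W^{1,\infty}(\Omega)$, while the integral in
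  \eqref{eq:v} is $O(\sqrt t)$ in $W^{1,\infty}(\Omega)$. This proves \eqref{eq:class}.
  Conversely, a classical solution with \eqref{eq:class} satisfies
  \eqref{eq:u}--\eqref{eq:w} for $t_0 > 0$. Letting $t_0 \searrow 0$ in \eqref{eq:v}
  shows that $\nabla v$ is bounded near $t = 0$, and then we can pass to the limit in
  \eqref{eq:u} as well. Such a solution is therefore mild, and hence unique.

  Testing by the negative part of $u$ gives
  $\ddt \intom u_-^2 \le \frac12 \|\nabla v\|_\infty^2 \intom u_-^2$. Thus $u \ge 0$,
  and $w \ge 0$ by \eqref{eq:w}. Integrating the first equation gives
  $\intom u = m > 0$, so $u > 0$ for $t > 0$ by the strong maximum principle and
  Hopf's lemma. The claims on $v$ follow by comparison with constants.
\end{proof}

From now on, $(u,v,w)$ and $\tmax$ are those of Lemma~\ref{lm:local}.

\section{Global existence}

\subsection{An extensibility criterion including the critical exponent}

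The following lemma is the core of the proof. It measures the solution by the
continuous, nondecreasing function
\begin{align*}
  W(t) \defs 1 + \max_{s \in [0,t]} \|w(s)\|_\infty, \qquad t \in [0,\tmax).
\end{align*}

\begin{lemma} \label{lm:key}
  Let $p \in [1,\infty)$ be such that $L \defs \sup_{t < \tmax} \|u(t)\|_p$ is finite.
  Then there is $C > 0$ with
  \begin{align*}
    \|\nabla v(t)\|_\infty \le C\, W(t)^{\frac12}
    \quad \text{and} \quad
    \|u(t)\|_\infty \le C\, W(t)^{\frac n{2p}}
    \qquad \text{for all } t \in (0,\tmax).
  \end{align*}
\end{lemma}
\begin{proof}
  Fix $T \in (0,\tmax)$ and put $W \defs W(T)$ and
  $U \defs \max_{t \in [0,T]} \|u(t)\|_\infty$. For $t \in (0,T]$ and $h \in (0,1]$, we
  use \eqref{eq:u} and \eqref{eq:v} with $t_0 = (t-h)_+$. In both estimates below,
  the first summand covers the case $t \le h$ and the second the case $t > h$.

  As $0 \le v \le M$, \eqref{eq:sg2} and \eqref{eq:sg3} give
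  \begin{align*}
    \|\nabla v(t)\|_\infty \le K \|\nabla v_0\|_\infty + K M h^{-\frac12} + 2 K M W h^{\frac12}.
  \end{align*}
  Taking $h = \frac1W$, we get $\|\nabla v(t)\|_\infty \le c_1 W^{1/2}$ for all
  $t \in (0,T]$, where $c_1 \defs 1 + K \|\nabla v_0\|_\infty + 3KM$. Now \eqref{eq:sg1}
  and \eqref{eq:sg2} give, again for any $h \in (0,1]$,
  \begin{align*}
    \|u(t)\|_\infty \le \|u_0\|_\infty + K L h^{-\frac n{2p}} + 2 K c_1 (Wh)^{\frac12}\, U.
  \end{align*}
  For $h = (4Kc_1)^{-2} W^{-1}$ the last term equals $\frac U2$. Taking the supremum
  over $t$, we conclude that
  \begin{align*}
    U \le 2 \|u_0\|_\infty + 2 K L (4 K c_1)^{\frac np}\, W^{\frac n{2p}}.
  \end{align*}
  Since $W \ge 1$ and the constants do not depend on $T$, the lemma follows.
\end{proof}

\begin{prop} \label{prop:crit}
  Suppose that $\sup_{t < \tmax} \|u(t)\|_p < \infty$ for some $p \in [1,\infty)$.
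  \begin{enumerate}
    \item[(i)] If $p \ge \frac n2$, then $\tmax = \infty$.
    \item[(ii)] If $p > \frac n2$, then in addition $u$, $\nabla v$ and $w$ are bounded
      in $\Omega \times (0,\infty)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By \eqref{eq:w} and Lemma~\ref{lm:key},
  \begin{align*}
    \|w(t)\|_\infty \le \|w_0\|_\infty + C \int_0^t \ure^{-\delta(t-s)} W(s)^{\frac n{2p}} \ds
    \qquad \text{for } t \in (0,\tmax).
  \end{align*}
  If $p \ge \frac n2$, this implies $W(t) \le W(0) + C \int_0^t W(s) \ds$, so
  $W(t) \le W(0) \ure^{Ct}$ by Gr\"onwall's lemma. Then Lemma~\ref{lm:key} and
  \eqref{eq:ext} give (i). It also implies
  $W(t) \le W(0) + \frac C\delta W(t)^{\frac n{2p}}$. If $p > \frac n2$, this bounds
  $W$ uniformly in time, and Lemma~\ref{lm:key} gives (ii).
\end{proof}

\subsection{An $L^p$ bound for small signals}

\begin{lemma} \label{lm:lp}
  Let $p > 1$. If $\|v(t_0)\|_\infty < \frac{\pi}{\sqrt p}$ for some
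  $t_0 \in [0,\tmax)$, then $\sup_{t < \tmax} \|u(t)\|_p < \infty$.
\end{lemma}
\begin{proof}
  For $t \ge t_0$ put $\psi \defs \cos(\kappa v)$, where
  $\kappa \defs \frac{\sqrt p}2$, and $z \defs \frac u\psi$. Since
  $0 \le \kappa v \le \kappa \|v(t_0)\|_\infty < \frac\pi2$, we have $0 < \psi \le 1$,
  $\partial_\nu \psi = 0$ and
  \begin{align*}
    \psi_t - \Delta \psi = \kappa \sin(\kappa v)\, vw + \kappa^2 \psi |\nabla v|^2
    \ge \frac p4 \psi |\nabla v|^2.
  \end{align*}
  Using $\nabla u = \psi \nabla z + z \nabla \psi$ and integrating by parts, we
  obtain in $(t_0,\tmax)$
  \begin{align*}
    \frac1{p(p-1)} \ddt \intom u^p \psi^{1-p}
    &= \frac1{p-1} \intom z^{p-1} u_t - \frac1p \intom z^p \psi_t \\
    &\le - \intom z^{p-2} \nabla z \cdot (\psi \nabla z + z \nabla \psi - \psi z \nabla v) \\
    &\qquad + \intom z^{p-1} \nabla z \cdot \nabla \psi - \frac14 \intom \psi z^p |\nabla v|^2 \\
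    &= - \intom \psi z^{p-2} \Big| \nabla z - \frac z2 \nabla v \Big|^2 \le 0.
  \end{align*}
  As $u^p \le u^p \psi^{1-p}$, this bounds $\|u(t)\|_p$ for $t \ge t_0$. On
  $\ombar \times [0,t_0]$, $u$ is bounded by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{th:global}}

\begin{proof}[Proof of Theorem~\ref{th:global}]
  By Lemma~\ref{lm:local}, only $\tmax = \infty$ remains to be shown. If $n \le 2$,
  then Proposition~\ref{prop:crit}~(i) applies with $p = 1$, because
  $\|u(t)\|_1 = m$. If $n \ge 3$ and $M < \pi\sqrt{2/n}$, then it applies with
  $p = \frac n2$, by Lemma~\ref{lm:lp} with $t_0 = 0$.
\end{proof}

\section{Large time behavior}

In this section $n$ and $M$ are arbitrary, and we only assume that
$\tmax = \infty$. We will use twice the identity
\begin{align} \label{eq:energy}
  \frac12 \ddt \intom v^2 = - \intom |\nabla v|^2 - \intom v^2 w
  \qquad \text{in } (0,\infty),
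\end{align}
which results from testing the second equation by $v$.

\subsection{Convergence of $v$}

\begin{lemma} \label{lm:lower}
  There is $c > 0$ such that $\intom \sqrt{w(t)} \ge c$ for all $t \ge 2$.
\end{lemma}
\begin{proof}
  By \eqref{eq:energy}, $\int_0^\infty \intom |\nabla v|^2$ is finite. Since
  \begin{align*}
    \ddt \intom \log u
    = \intom \frac{|\nabla u|^2}{u^2} - \intom \frac{\nabla u}{u} \cdot \nabla v
    \ge - \frac14 \intom |\nabla v|^2
  \end{align*}
  and $u(1) > 0$ in $\ombar$, the integral $\intom \log u(t)$ is bounded from below for
  $t \ge 1$. Jensen's inequality therefore gives $c_1 > 0$ with
  \begin{align*}
    \intom \sqrt{u(t)} \ge |\Omega| \exp\Big( \frac1{2|\Omega|} \intom \log u(t) \Big) \ge c_1
    \qquad \text{for } t \ge 1.
  \end{align*}
  By \eqref{eq:w} and the Cauchy--Schwarz inequality,
  $\sqrt{w(t)} \ge \ure^{-\delta/2} \int_{t-1}^t \sqrt{u(s)} \ds$. So we can take
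  $c = \ure^{-\delta/2} c_1$.
\end{proof}

\begin{lemma} \label{lm:decay}
  There are $C, \mu > 0$ such that $\|v(t)\|_\infty \le C \ure^{-\mu t}$ for all
  $t \ge 0$.
\end{lemma}
\begin{proof}
  Let $\ol v(t)$ be the mean of $v(t)$. For $t \ge 2$, Lemma~\ref{lm:lower} gives
  \begin{align*}
    c\, \ol v \le \intom v \sqrt w + \intom |v - \ol v| \sqrt w
    \le |\Omega|^{\frac12} \Big( \intom v^2 w \Big)^{\frac12}
        + \Big( \intom w \Big)^{\frac12} \|v - \ol v\|_2,
  \end{align*}
  and $\intom w \le \intom w_0 + \frac m\delta$ by \eqref{eq:w}. Poincar\'e's
  inequality and \eqref{eq:energy} thus yield $c_1 > 0$ such that
  \begin{align*}
    \intom v^2 = |\Omega|\, \ol v^2 + \|v - \ol v\|_2^2
    \le c_1 \Big( \intom |\nabla v|^2 + \intom v^2 w \Big)
    = - \frac{c_1}2 \ddt \intom v^2
    \qquad \text{for } t \ge 2.
  \end{align*}
  Hence $\|v(t)\|_2$ decays exponentially. Finally, $vw \ge 0$, \eqref{eq:v} and
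  \eqref{eq:sg1} show that $0 \le v(t+1) \le \ure^{\Delta} v(t) \le K \|v(t)\|_2$.
\end{proof}

\subsection{Boundedness and convergence of $u$ and $w$. Proof of Theorem~\ref{th:conv}}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
  By uniqueness, the given solution is that of Lemma~\ref{lm:local}, and
  $\tmax = \infty$. Lemma~\ref{lm:decay} shows that the hypothesis of
  Lemma~\ref{lm:lp} holds for $p = n+1$ and large $t_0$. By
  Proposition~\ref{prop:crit}~(ii), the functions $u$, $\nabla v$ and $w$ are
  therefore bounded in $\Omega \times (0,\infty)$. Lemma~\ref{lm:reg} with
  $T = \infty$ now gives \eqref{eq:reg}, with finite norms.

  Let $\alpha \in (0,\beta)$. There are $a \in (0,1)$ and $C > 0$ for which the
  interpolation inequality
  \begin{align} \label{eq:interpol}
    \|\varphi\|_{C^{2+\alpha}(\ombar)}
    \le C \|\varphi\|_{C^{2+\beta}(\ombar)}^{1-a} \|\varphi\|_2^a,
    \qquad \varphi \in C^{2+\beta}(\ombar),
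  \end{align}
  holds. Together with \eqref{eq:reg} and Lemma~\ref{lm:decay}, it shows that $v(t)$
  decays exponentially in $C^{2+\alpha}(\ombar)$. Next, $u(t)$ has mean $\ol u_0$, so
  Young's and Poincar\'e's inequalities give $c_1 > 0$ with
  \begin{align*}
    \ddt \intom (u - \ol u_0)^2
    \le - \intom |\nabla u|^2 + \intom u^2 |\nabla v|^2
    \le - c_1 \intom (u - \ol u_0)^2 + \|u\|_\infty^2 \intom |\nabla v|^2.
  \end{align*}
  The last term decays exponentially. Hence so does $u(t) - \ol u_0$, first in
  $L^2(\Omega)$ and then, by \eqref{eq:interpol}, in $C^{2+\alpha}(\ombar)$. Finally,
  \eqref{eq:w} gives
  \begin{align*}
    w(t) - \frac{\ol u_0}\delta
    = \ure^{-\delta(t-1)} \Big( w(1) - \frac{\ol u_0}\delta \Big)
      + \int_1^t \ure^{-\delta(t-s)} (u(s) - \ol u_0) \ds
    \qquad \text{for } t \ge 1,
  \end{align*}
  and both terms on the right decay exponentially in $C^\alpha(\ombar)$.
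\end{proof}

\end{document}
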